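\documentclass[aps,prl,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}

\usepackage[hidelinks]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\notwo}{$\mathrm{(NO)_2}$}

\begin{document}

\title{State-selective field-free rotation beyond the centrifugal wall\\ for molecules in helium nanodroplets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that weak optical centrifuge pulses can leave a helium-solvated molecule rotating freely in a single selected level, on either side of the ``centrifugal wall''. Two pulses suffice if the rotational spectrum is approximately known. If it is not, repeating one broadband pulse selects the level by the number of repetitions, regardless of inhomogeneous broadening. We prove both statements for a three-dimensional rotor whose energies increase with angular momentum and whose neighboring Raman lines are distinct, with an error that vanishes for long pulses and slow relaxation. Three analyzing pulses then give the population of the prepared level, separating its lifetime from both dephasing and reorientation.
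\end{abstract}

\maketitle

The rotation of a molecule inside a helium nanodroplet is sensitive to the excitations of the surrounding superfluid~\cite{Toennies2004,Choi2006}. To map this sensitivity as a function of energy, one would like to put the same molecule in one rotational level after another and measure how long each level lives. Infrared spectroscopy is tied to the few levels occupied at $0.37$~K. Short laser kicks reach much higher, but they populate many levels at once~\cite{Chatterley2020,Cherepanov2021}.

An optical centrifuge~\cite{Karczmarek1999} promises better selectivity. MacPhail-Bartley \textit{et al.} used one of constant frequency to force the rotation of \notwo{} in droplets, and to excite a single field-free resonance, $J=0\rightarrow2$, whose alignment decayed in $3.2$~ns~\cite{MacPhail2026}. Climbing further is hindered by the large centrifugal distortion of a solvated molecule. The Raman frequencies pass through a maximum, known as the centrifugal wall, after which an accelerating field runs away from the next transition~\cite{Milner2017,Wang2025}. A strong ultraslow centrifuge has recently driven CS$_2$ and OCS at frequencies above their walls, but in a strongly dissipative regime, and no alignment outlasted the pulse~\cite{MacPhail2026b}. The accompanying theory also concerns molecules held by the field~\cite{Coquinot2026}.

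Below the wall, the action of a weak centrifuge is understood as a sequence of adiabatic passages~\cite{Vitanov2004,Armon2017}. Quantum control theory offers more general transfers, provided that the transitions can be located beforehand. Leghtas \textit{et al.} permute the levels of a ladder by nulling the field at chosen crossings~\cite{Leghtas2011}, and Liang \textit{et al.} sweep a window that contains only the desired line for every member of an ensemble~\cite{Liang2025}. In droplets, the lines near the wall are crowded, inhomogeneously broadened and poorly known.

In this work, we prove that a sequence of weak centrifuges can (A) prepare a selected field-free level on either side of the wall, (B) do so without being tuned to any individual line, and (C) measure the population of that level however its magnetic sublevels have been mixed. Result (B) is a multilevel counterpart of the cyclic transfer by a chirped pulse in three-level atoms~\cite{Demeter2014}, and is related to phase-displacement acceleration of particle beams~\cite{Symon1956}. All three results are analytical and refer to the model defined next. We report no experiment or simulation.

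We describe the solvated molecule as a linear rotor with states $\ket{J,M}$ and helium-dressed energies $E_J$, where $M$ is the projection on the laser propagation axis $Y$. This description reproduces weak-field alignment experiments in droplets~\cite{Chatterley2020}. We do not assume any formula for $E_J$. In the frame that follows the polarization, and with $\hbar=1$, the Hamiltonian is
\begin{equation}
K(t)=H_0-\tfrac12\omega(t)J_Y-UQ,\quad Q=\sin^2\!\theta\cos^2\!\phi .
\label{eq:K}
\end{equation}
Here $H_0\ket{J,M}=E_J\ket{J,M}$, the angles refer to the $Y$ axis and the polarization, $\omega$ is twice the angular frequency of the centrifuge, and the trap depth $U$ is proportional to the intensity. The operator $Q$ changes each of $J$ and $M$ by $0$ or $\pm2$, and we keep all of these couplings. Those that climb the ladder have the magnitude
\begin{align}
\kappa_{JM}&=|\langle J+2,M+2|Q\ket{J,M}|\nonumber\\
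&=\frac{1}{4(2J+3)}\sqrt{\frac{(J+M+4)!}{(J+M)!\,(2J+1)(2J+5)}},
\label{eq:kappa}
\end{align}
which is never zero. They are resonant at the Raman lines $\Omega_J=E_{J+2}-E_J$. We call a level \textit{convex} if its upper line is the higher one, $\Omega_J>\Omega_{J-2}$, and \textit{concave} if $\Omega_J<\Omega_{J-2}$. The wall is where convex levels give way to concave ones. Even and odd $J$ form separate ladders.

We start by showing that the wall cannot be removed by making one pulse stronger and slower. Let $E_J/J\rightarrow\infty$, so that $K$ has a discrete spectrum bounded from below. Let a smooth pulse start from rest with the molecule in its ground state $\ket{0,0}$, with $U>0$ except at the two ends, and with any frequency profile ending at a generic $\omega>0$. In the Condon--Shortley convention, the nonzero elements of $\sin\theta\cos\phi$ are negative if $J+M$ changes and positive otherwise. Multiplying each state of even $J+M$ by $(-1)^{(J+M)/2}$ therefore makes these elements, and those of $Q$, non-negative. Since $Q$ connects all states of even $J$ and $M$, the Perron--Frobenius theorem~\cite{ReedSimon} makes the lowest eigenvalue of $K$ in this sector simple for every $U>0$ and $\omega$. In the limit of a slow pulse the molecule follows this eigenvalue~\cite{Avron1987}, and ends in the state that minimizes $E_J-M\omega/2$. That state has $M=J$ and, if $J>0$, $\Omega_{J-2}\le\omega\le\Omega_J$. It is never concave, whatever the intensity.

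We therefore turn to pulses that are adiabatic for single Raman steps, but too weak to drive several steps at once. Consider a pulse of constant $U$ and duration $T$, whose frequency crosses a window $[\omega_1,\omega_2]$ of width $W$, in either direction, at the constant rate $\beta=W/T$. To each initial basis state we assign an ideal path by the following \textit{exchange rule}: whenever $\omega$ passes $\Omega_J$, the states $\ket{J,M}$ and $\ket{J+2,M+2}$ trade places. Let $N$ be the number of exchanges on the path, $\kappa$ the smallest element (\ref{eq:kappa}) that they use, and $J_{\max}$ the highest level visited. Suppose that there is a margin $\Delta>0$ such that
\begin{equation}
\begin{gathered}
\omega_1,\ W,\ \Omega_J,\ |\Omega_J-\omega_1|,\ |\Omega_J-\omega_2|\ \ge\ \Delta,\\
|\Omega_J-\Omega_{J-2}|,\ |\Omega_J+\Omega_{J+2}|\ \ge\ \Delta
\end{gathered}
\label{eq:margin}
\end{equation}
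for all $J\le J_{\max}$ in the ladder, wherever these quantities are defined. We claim that if $\sqrt\beta\le U\le\Delta/4$, the exact final state differs from the end of the ideal path, up to a phase, by a vector of norm at most
\begin{equation}
\delta=\sqrt2\,Ne^{-\pi\kappa^2U^2/\beta}
+\frac{CU^3}{\beta\Delta}\left[(N+1)\ln\frac WU+\frac W\Delta\right].
\label{eq:bound}
\end{equation}
The numerical constant $C$ is independent of the spectrum, the state and the pulse.

To prove Eq.~(\ref{eq:bound}), we label the states by $k=(J,M)$ and split $K$ into its diagonal, $\varepsilon_k=E_J-M\omega/2-UQ_{kk}$, and its off-diagonal part $V$. Because $0\le Q\le1$, we have $\|V\|\le U$. We write $D_{kj}=\varepsilon_k-\varepsilon_j$. Throughout the proof, $O(\cdot)$ hides only numerical constants.

While $\omega$ is within $\Delta/2$ of an exchange on the path, we call the two exchanged states the \textit{core}. At all other times the core is the single state occupied by the path. By Eq.~(\ref{eq:margin}), the two-state intervals lie inside the window and do not overlap. Apart from Stark shifts of at most $U$, a coupling in which $J$ and $M$ do not change by the same amount is detuned by a line, by $\omega$, or by their sum. A coupling in which they do is detuned by the distance from $\omega$ to a line. If it leads out of the core, this distance is at least $\Delta/2$, since otherwise it would be the current exchange. Hence
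\begin{equation}
|D_{kj}|\ge\Delta/2-U\ge\Delta/4
\label{eq:gap}
\end{equation}
whenever $j$ is in the core, $k$ is outside it, and $V_{kj}\ne0$.

Let $\varphi(t)$ be a normalized solution of the Schr\"odinger equation restricted to the core. For one state it is just a phase factor. For an exchange $a\rightarrow b$ we have a Landau--Zener problem with coupling $g=|V_{ab}|\ge\kappa U$, and we cut the interval where $D_{ab}=0$. Before the cut we use the solution that starts in $a$ at $t=-\infty$, and after it the solution that ends in $b$ at $t=+\infty$. Their squared overlap is $1-\exp(-2\pi g^2/\beta)$~\cite{Zener1932}, so with a suitable phase they differ by at most $\sqrt2\exp(-\pi g^2/\beta)$. On each side of the cut, denote by $j_0$ the state occupied at the corresponding infinity; for a one-state core, $j_0$ is that state. The instantaneous eigenvector is turned away from $j_0$ by the angle $\vartheta=\frac12\arctan(2g/|D_{ab}|)$. This angle is monotonic in time, so $\varphi$ departs from the eigenvector by at most $\int|\dot\vartheta|\,dt=\vartheta$. The amplitude of the other core state is thus at most
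\begin{equation}
2\vartheta=O\big(U/|D_{ab}+iU|\big).
\label{eq:minor}
\end{equation}

Next we correct $\varphi$ for the states outside the core. With $\mathcal L=K-i\partial_t$, for $j$ in the core and any $k$ and $c(t)$,
\begin{align}
\mathcal L\big(c\varphi_j\ket k\big)={}&(cD_{kj}-i\dot c)\,\varphi_j\ket k\nonumber\\
&+c\varphi_jV\ket k-c(V\varphi)_j\ket k .
\label{eq:identity}
\end{align}
The last two terms together have norm at most $2U|c|$. The residual $\mathcal L\varphi=\sum V_{kj}\varphi_j\ket k$, summed over $j$ inside and $k$ outside the core, is canceled by $\xi_1=-\sum V_{kj}\varphi_j\ket k/D_{kj}$. Equations~(\ref{eq:gap}) and (\ref{eq:identity}), with $\beta\le U^2$, give
\begin{gather}
\mathcal L(\varphi+\xi_1)=\sum_{k,j}\sigma_{kj}\varphi_j\ket k+O(U^3/\Delta^2),\\
\sigma_{kj}=-\sum_{l\notin\text{core}}\frac{V_{kl}V_{lj}}{D_{lj}}
+\sum_{l\in\text{core}}\frac{V_{kl}V_{lj}}{D_{kl}},
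\end{gather}
where the last sum is present only for $k$ outside the core. For each $j$ in the core, $k$ runs over the at most 25 states within two couplings of $j$. We have $\sigma_{kj}=O(U^2/\Delta)$ and $\dot\sigma_{kj}=O(U^2\beta/\Delta^2)$, and $\sigma_{jj}$ is real.

These second-order terms cannot be dropped, because their magnitude integrated over the pulse is not small and some of them pass through resonance. We remove the off-diagonal ones with
\begin{equation}
\xi_2=-\sum_{k\ne j}\frac{\sigma_{kj}\varphi_j}{D_{kj}+iU}\ket k ,
\end{equation}
in which the shift $iU$ keeps the denominators finite. The phase $\gamma=\int\sigma_{j_0j_0}dt$ removes the diagonal ones, except for a term proportional to the amplitude (\ref{eq:minor}). Both $\xi_1$ and $\xi_2$ are $O(U/\Delta)$. For the trial state $\tilde\psi=e^{-i\gamma}(\varphi+\xi_1+\xi_2)$, a second use of Eq.~(\ref{eq:identity}), with $|\dot D_{kj}|\le2\beta\le2U^2$, gives
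\begin{equation}
\|\mathcal L\tilde\psi\|=O\bigg(\frac{U^3}{\Delta^2}+\sum_{k\ne j}\frac{U^3}{\Delta\,|D_{kj}+iU|}\bigg).
\label{eq:residual}
\end{equation}

Since the exact evolution is unitary, its distance from $\tilde\psi$ grows by at most $\int\|\mathcal L\tilde\psi\|\,dt$. If $k$ and $j$ differ in $M$, then $D_{kj}$ is linear in time with slope $\pm\beta$ or $\pm2\beta$, and $\int dt/|D_{kj}+iU|=O[\beta^{-1}\ln(W/U)]$ on each interval. If they have the same $M$, their $J$ values differ by 2 or 4, and $|D_{kj}|\ge\Delta-U$ by Eq.~(\ref{eq:margin}). There are at most $3N+1$ intervals, of total duration $W/\beta$. Matching the trial states to each other and to the two ends of the path costs $O(U/\Delta)$ each time, which is $O(U^3/\beta\Delta)$, plus the Landau--Zener mismatch at the $N$ cuts. The sum of these contributions is Eq.~(\ref{eq:bound}), which completes the proof.

The envelope need not be rectangular. Monotonic edges within the first and last $\Delta/2$ of the sweep fall in one-state intervals. They shift each $D_{kj}$ by at most $U$ and add $O(U/\Delta)$ to the total variation of the coefficients in $\xi_1$ and $\xi_2$, so the bound survives.

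Both terms of Eq.~(\ref{eq:bound}) can be made small together. For a fixed spectrum and window, the choice $U^2=\beta\ln(\Delta T)/2\pi\kappa^2$ gives
\begin{equation}
\delta^2=O\big[\ln^5(\Delta T)/\Delta T\big]\quad\text{as }T\rightarrow\infty,
\label{eq:rate}
\end{equation}
now with a constant that depends on $N$, $\kappa$ and $W/\Delta$. The same holds if $U$ is larger by any bounded factor, so the intensity may vary across the focus. In a sequence of pulses the errors $\delta_i$ add. Delays and initial polarization angles only change the phase of a basis state, and need not be stabilized.

Relaxation is included just as simply. Let the helium add a Lindblad dissipator whose jump operators obey $\|\sum_\mu L_\mu^\dagger L_\mu\|\le\Gamma$. Its action on any density matrix has trace norm at most $2\Gamma$. Because the evolution contracts this norm, no probability changes by more than $\Gamma t$ in a time $t$. The probability of reaching the end of the ideal path therefore obeys
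\begin{equation}
p\ \ge\ 1-\Big(\sum_i\delta_i\Big)^2-\Gamma t_{\text{tot}},
\label{eq:total}
\end{equation}
where $t_{\text{tot}}$ is the duration of the sequence. For back-to-back pulses with $T\sim(\Gamma\Delta)^{-1/2}$, the error is at most of order $(\Gamma/\Delta)^{1/2}$, up to logarithms.

Result (A) now follows from the exchange rule. Suppose that the lines rise up to $\Omega_w$ and fall thereafter. An accelerating pulse that starts below $\Omega_0$ and stops between $\Omega_{J-2}$ and $\Omega_J$ takes $\ket{0,0}$ to $\ket{J,J}$ for any $J\le w$. To go further, we first prepare $\ket{w,w}$, and then apply a \textit{decelerating} pulse that starts above the wall. It meets $\Omega_w,\Omega_{w+2},\dots$ in this order. The molecule thus gains angular momentum while the centrifuge slows down, and stopping between $\Omega_{J-2}$ and $\Omega_J$ leaves it in $\ket{J,J}$ for any $J>w$ allowed by Eq.~(\ref{eq:margin}).

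For result (B), we let every pulse sweep one wide window, containing all lines below the target level. The convex and concave levels may now alternate in any way. Consider an accelerating pulse and a molecule at the bottom of its ladder or in a concave level. The first line it meets is its upper one, so it steps up. If the new level is convex, its upper line is still ahead and the molecule steps up again. If the new level is concave, both of its lines are now behind and the molecule stays. Each pulse therefore advances the molecule to the next concave level. For a decelerating pulse the two kinds of level swap roles. Starting from the bottom of the ladder,
\begin{equation}
\begin{split}
m\text{ accelerating pulses}&\ \rightarrow\ m\text{th concave level},\\
m\text{ decelerating pulses}&\ \rightarrow\ m\text{th convex level}.
\end{split}
\label{eq:count}
\end{equation}
Every level allowed by Eq.~(\ref{eq:margin}) belongs to one of the two lists, and no level above the target lies on the path. On a finite ladder, Eq.~(\ref{eq:count}) reflects the known fact that a product of all adjacent transpositions, taken once each in any order, is a single cycle~\cite{Humphreys}.

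Only the signs of $\Omega_J-\Omega_{J-2}$ enter Eq.~(\ref{eq:count}), and Eq.~(\ref{eq:bound}) is uniform over all spectra with a common margin. In particular, multiplying all energies by a droplet-dependent factor, as in the broadening model of Ref.~\cite{Chatterley2020}, does not change the outcome. The factor may range over any closed, bounded interval of positive numbers. One pulse train then selects the same level in every droplet, even if the broadened lines overlap completely.

\begin{table}
\caption{\label{tab:OCS} Levels of OCS in helium, from $E_J=BJ(J+1)-DJ^2(J+1)^2$ with $B/2\pi=2.18$~GHz and $D/2\pi=9.5$~MHz~\cite{Chatterley2020}. Values above $J=5$ are extrapolations and serve as an illustration. The last column gives the number of identical accelerating (acc.) or decelerating (dec.) pulses that prepare the level from $J=0$ or $J=1$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
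$J$ & $E_J/2\pi$ (GHz) & $\Omega_J/2\pi$ (GHz) & Pulses\\
\hline
0 & 0 & 12.7 & --\\
2 & 12.7 & 27.1 & 1 dec.\\
4 & 39.8 & 35.0 & 2 dec.\\
6 & 74.8 & 32.9 & 1 acc.\\
8 & 107.7 & 17.1 & 2 acc.\\
\hline
1 & 4.3 & 20.5 & --\\
3 & 24.8 & 32.1 & 1 dec.\\
5 & 56.9 & 35.4 & 2 dec.\\
7 & 92.3 & 27.0 & 1 acc.\\
9 & 119.3 & 3.0 & 2 acc.\\
\end{tabular}
\end{ruledtabular}
\end{table}

The method is not restricted to ground-state molecules. A state has no lower partner $\ket{J-2,M-2}$ exactly when $J+M\le3$. Each level contains $\min(4,2J+1)$ such states, and each of them is the bottom of its own ladder. With a single wall, $m$ accelerating pulses bring all those with $J\le w$ to the level $w+2m$, where $w$ is taken separately for each parity. For OCS (Table~\ref{tab:OCS}) at $0.37$~K, the Boltzmann factors of $J=0,\dots,5$ are $1$, $0.571$, $0.192$, $0.040$, $0.006$ and $0.001$. The states in question have a total weight of $3.67$, out of a partition sum of $4.01$ over the tabulated levels. In the limit of long pulses and negligible relaxation, two identical pulses thus move $91\%$ of the thermal ensemble into $J=8$ and $J=9$. States of negative $M$ have small $\kappa$ and approach this limit last.

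We now turn to the lifetime of the prepared level. The decay of permanent alignment, observed in Ref.~\cite{MacPhail2026}, is insensitive to dephasing between levels, but it can be caused by the scrambling of $M$ as well as by energy loss~\cite{Pentlehner2013}. For example, the dissipator $-\eta\sum_i[J_i,[J_i,\rho]]$ damps a rank-$r$ anisotropy at the rate $\eta r(r+1)$, while conserving the population $p_J$ of every level.

To isolate $p_J$, suppose that level $J+2$ is empty. We choose a narrow window that contains $\Omega_J$, but no other line of an occupied level or of level $J+2$, and sweep it with one of three analyzing pulses. Two are centrifuges of opposite handedness, which send $\ket{J,M}$ to $\ket{J+2,M\pm2}$ for every $M$. In the third, both centrifuge arms have the same circular polarization, so that $Q=\frac12(1+\cos\chi)\sin^2\theta$, with a beat phase $\chi$ advancing at the rate $\omega$. Averaging over the initial beat phase amounts to working in the basis $\ket{J,M}e^{-i\ell\chi}$, where the Hamiltonian has the form (\ref{eq:K}) with $\ell$ in place of $M/2$. The coupling changes $J$ by $0$ or $\pm2$ and $\ell$ by $0$ or $\pm1$, and $\langle J+2,M|\sin^2\theta\ket{J,M}\neq0$. The proof of Eq.~(\ref{eq:bound}) therefore applies unchanged, and this pulse sends $\ket{J,M}$ to $\ket{J+2,M}$.

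Let $A_+$, $A_-$ and $A_0$ be the values of $\langle P_2(\cos\theta)\rangle$ after the three analyzers, averaged over the beats between levels. For an orientation-independent probe and an ensemble averaged about $Y$, each is proportional to $\langle v_Y^2-v_X^2\rangle$ in a velocity map image of the fragments. The state $\ket{J+2,M'}$ contributes
\begin{equation}
\frac{(J+2)(J+3)-3M'^2}{(2J+3)(2J+7)},
\end{equation}
and the other levels contribute equally to all three signals. Since $(M+2)^2+(M-2)^2-2M^2=8$ for every $M$, we obtain result (C),
\begin{equation}
A_++A_--2A_0=-\frac{24\,p_J}{(2J+3)(2J+7)} .
\label{eq:readout}
\end{equation}
This holds for any distribution over $M$, in the limit of small $\delta$ and negligible relaxation during the analysis. Because $-\frac12\le P_2\le1$, a residual population of level $J+2$ changes the left side by at most $3p_{J+2}$. Delaying the analyzer gives the ratio $p_J(t)/p_J(0)$, from which any constant loss of image contrast cancels.

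Finally, we estimate the pulses that an experiment would need. These estimates are not part of the proof. To reach $J=8$ in OCS by method (A), $\omega/2\pi$ could be swept from 7 to 31~GHz, and then from 41 to 25~GHz. At 20~GHz/ns this takes 2~ns. With $U/2\pi=6$~GHz, the exponents $2\pi\kappa_{JJ}^2U^2/\beta$ of the four steps range from $2.4$ to $3.9$. For a polarizability anisotropy of $4.67$~\AA$^3$~\cite{MacPhail2026b}, the intensity is $4\times10^9$~W/cm$^2$, about 500 times lower than in Ref.~\cite{MacPhail2026}. Here $U$ exceeds $\Delta/4$, so Eq.~(\ref{eq:bound}) does not certify the yield, which would have to be computed or measured.

Method (B) is slower, because it crosses a two-step resonance midway between neighboring lines. For lines a distance $d$ apart, the Landau--Zener loss there is about $4\pi g^4/\beta d^2$. The closest lines of the even OCS ladder are only $2.1$~GHz apart, which calls for pulses of 10~ns or more. This exceeds the alignment decay time of \notwo{}, and we do not know whether the populations live long enough. Neither method, as proved here, covers exactly equidistant levels, which some solvated molecules approach at high $J$~\cite{Cherepanov2021}.

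In summary, we have shown that the centrifugal wall, which stops a strictly adiabatic centrifuge of any intensity, does not limit a sequence of weak ones. Within the dressed-rotor model, this extends state-selective field-free excitation from the single transition of Ref.~\cite{MacPhail2026} to every level that satisfies Eq.~(\ref{eq:margin}), with the error bounded by Eq.~(\ref{eq:total}). The level can be chosen by counting identical pulses, and its population can be separated from its alignment.

Accelerating and decelerating ultraslow centrifuges already exist~\cite{Wang2025,MacPhail2026b}, although their pulses would have to be lengthened. A natural first test is to apply Eq.~(\ref{eq:readout}) to the $J=2$ level of \notwo{}, which would show how much of its nanosecond decay is due to the loss of energy. Repeating the measurement level by level would then follow the coupling to the superfluid through the wall with one molecular species.

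\end{document}
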